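\documentclass[12pt]{article}
\usepackage{times}
\usepackage[a4paper,hmargin=1in,vmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\clocal}{\textsc{CentLocal}}
\newcommand{\volume}{\textsc{Volume}}
\newcommand{\Rename}{\textsc{Rename}}
\newcommand{\Lookup}{\textsc{Lookup}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\prv}{\mathsf{prev}}
\newcommand{\fwd}{\mathsf{fwd}}
\newcommand{\bck}{\mathsf{back}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\mate}{\mathsf{mate}}

\begin{document}
\title{The Power of Short Identifiers:\\
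Deterministic Probe Complexities between $\log^* n$ and $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of probes that a deterministic local algorithm needs in order to
solve a locally checkable labeling problem (LCL) on bounded degree graphs. Since
Rosenbaum and Suomela introduced the \volume\ model, it has been open whether this
number can be both $\omega(\log^* n)$ and $o(n)$.

We show that it can. There is an LCL of deterministic \volume\ complexity
$\Theta(\log n)$, the smallest value above $\log^* n$ that the known gap theorems
allow. There are also LCLs of complexity $\Theta(\log^c n)$, $2^{\Theta(\log^a n)}$
and $\Theta(n^a)$, for all rationals $c\geq 1$ and $0<a<1$. The algorithms follow
orientations of small reachability, and the lower bounds use the chromatic number of
Kneser graphs.

A variant of the construction shows that far probes help deterministic algorithms. It
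is solved with $O(\log n)$ probes if any vertex may be probed. If the probes must stay
connected, then it needs $\Omega(n^{1/4})$ probes, and $\Theta(n)$ probes when the
identifiers range up to $n^4$.
\end{abstract}

\section{Introduction}

\emph{Local computation algorithms}, introduced by Rubinfeld et al.~\cite{RTVX}, give
access to a solution of a graph problem one piece at a time. Vertex coloring is a good
example. The algorithm is queried about a single vertex, learns a small part of the
graph by probing it, and reports a color. It remembers nothing from one query to the
next, and yet its answers must fit together into a proper coloring. Its cost is the
number of probes per query.

Rather than study problems one by one, we may ask which probe complexities are
possible at all. The standard setting for this question is the class of \emph{locally
checkable labeling problems} (LCLs) of Naor and Stockmeyer~\cite{NS}. These are
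problems on bounded degree graphs, with finitely many labels, whose solutions can be
verified in neighborhoods of constant radius. Rosenbaum and Suomela~\cite{RS} began
the classification of LCLs in the \volume\ model. In this model the probes explore a
connected region around the query, and the $n$ vertices have distinct identifiers in
$\{1,\ldots,n^\alpha\}$ for a fixed $\alpha\geq 1$.

Many complexities are known to occur for randomized algorithms~\cite{RS,BGR,Peng}.
For deterministic algorithms only three kinds have been found: constant,
$\Theta(\log^* n)$, and linear or nearly linear. Is there an LCL whose deterministic
complexity is $\omega(\log^* n)$ and $o(n)$? The question goes back to~\cite{RS}. It is
Problem~3.4 in the survey of Rozho\v{n}~\cite{Roz}, and Peng~\cite{Peng} recently
singled it out as the main limitation on our knowledge of the deterministic model. If
the identifiers may be exponentially large, then the answer is negative~\cite{BGR}.

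We answer the question affirmatively, and show that the deterministic complexities
between $\log n$ and $n$ form a dense hierarchy. Throughout, $N\geq n$ denotes the size
of the identifier range.

\subsection{On the relation between \clocal\ and \volume}

Following Even, Medina and Ron~\cite{EMR}, we call the model of~\cite{RTVX} the
\clocal\ model. There $N=n$, and the algorithm may also make \emph{far probes}, that is,
it may probe an identifier that it has not encountered. Every \volume-algorithm is
thus a \clocal-algorithm. G\"o\"os et al.~\cite{GHLMS} proved two partial converses for
LCLs. At the cost of increasing the size parameter, far probes can be removed from
algorithms with shared randomness, and from deterministic algorithms that make
$o(\sqrt{\log n})$ probes. Whether some local problem distinguishes the two models is
Problem~3.1 in~\cite{Roz}. We settle the deterministic case of this problem as well.

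\subsection{The Reachability Technique}

Our algorithms have a parallel in an idea of~\cite{EMR}. Suppose that the dependencies between
outputs follow an acyclic orientation. Then the cost of a query is governed by the
\emph{reachability} of the orientation, namely, the number of vertices reachable from
the query. This can be far smaller than the size of the surrounding ball. In
particular, information that travels distance $h$ within a subgraph of degree two
costs only $O(h)$ probes. In~\cite{EMR} this yields a coloring in $O(\log^* n)$ probes,
and the coloring in turn yields an orientation of constant reachability.

The input of our problem contains trees that are
oriented toward their roots. A vertex reaches its root in $O(\log N)$ steps, although
polynomially many vertices may reach the same root. The roots have to be properly
colored, with conflicts that are defined at the leaves. A root cannot afford to list
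its conflicts. However, once the palette has $N$ colors, the identifiers themselves are
a proper coloring, and every vertex can fetch the color of its root along the
orientation.

There are two difficulties. An LCL cannot refer to $N$, and it cannot assume that the
input is well formed. Moreover, a deterministic algorithm may be unable to find a
fault in the input even when it knows, by counting, that there is one.

\subsection{Our Contributions}

We outline the ideas and the results here. Section~\ref{sec:compare} compares them
with earlier work.

\paragraph{Certifying a fault without finding it.}
A \emph{gadget of width $k$} holds all words of length $k$ over an alphabet of more
than two letters. A solution may switch the gadget \emph{on} only by giving these
words distinct $k$-bit names, or by pointing to a fault. By the pigeonhole principle, a
correct gadget must stay off. Now take $k=\lceil\log N\rceil$. A correct gadget of
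this width does not fit in the graph, and on whatever fragment is present the
identifiers supply the names. Hence all gadgets of this width can be switched on with
$O(\log N)$ probes.

In our problem, called \Rename, a path passes through gadgets of growing widths. Its
first vertex must report either a bit stored at the other end, or the fact that some
gadget on the way is on. The algorithm can therefore stop walking when the width
reaches $\log N$.

\paragraph{A deterministic hierarchy.}
Let $\tau(k)$ be the position on the path at which the width reaches $k$. This function
is controlled by a Turing machine. Under mild growth conditions on $\tau$, we prove
that the deterministic \volume\ complexity of \Rename\ is
\[
\Theta\big(\min\{n,\ \tau(\lceil\log N\rceil)\}\big)
\]
for all $N\geq n$ (Theorem~\ref{thm:main}). Suitable choices of $\tau$ give the
complexities in Table~\ref{tab:main}.

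\paragraph{Lower bounds from Kneser graphs.}
To determine polynomial complexities exactly, we must show that a gadget cannot be
switched on even when $2^k$ is as large as $N/2$. Such a gadget is too large to be an
input, so we run the algorithm on an infinite graph and assign identifiers only where
it looks. Random identifiers would collide after about $\sqrt N$ probes. Instead, we
extract from the algorithm a coloring of a Kneser graph and apply Lov\'asz's
theorem~\cite{Lov}.

\paragraph{Far probes help.}
In a second problem, called \Lookup, the solution must also recover each word from its
name. One far probe does this. We prove that the deterministic \clocal\ complexity of
\Lookup\ is $\Theta(\log n)$, whereas its deterministic \volume\ complexity is
$\Omega(\min\{n,N^{1/4}\})$ (Theorem~\ref{thm:lookup}). The separation is exponential
even if both models have $N=n$.

\paragraph{What remains of the gap.}
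The gap between $\log^* N$ and $n$ holds if $\log N=\Omega(n)$, and it fails whenever
$\log N=o(n)$ (Corollary~\ref{coro:range}). A weaker gap survives for polynomial
ranges. If an LCL has complexity $o(n)$ for \emph{every} exponent $\alpha$, then its
complexity is $n^{o(1)}$ (Corollary~\ref{coro:robust}). Thus our problems of complexity
$\Theta(n^a)$ have to depend on $\alpha$. The subpolynomial ones do not depend on it.

\subsection{Detailed Comparison with Previous Work}\label{sec:compare}

\paragraph{Comparison to previous deterministic results.}
No LCL has complexity between $\omega(1)$ and $o(\log^* n)$~\cite{GRB}. The speedup
theorem of Chang, Kopelowitz and Pettie~\cite{CKP}, combined with the coloring
algorithm of~\cite{EMR}, excludes the range between $\omega(\log^* n)$ and $o(\log n)$.
Our problem of complexity $\Theta(\log n)$ shows that the second gap cannot be
extended. Linear and nearly linear lower bounds for specific problems appear
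in~\cite{RS,BGR}.

\paragraph{Comparison to previous randomized results.}
The closest work is that of Peng~\cite{Peng}, who builds on~\cite{RS} to obtain
randomized complexities $\Theta(\log^c n)$ for integer $c$ and $\tilde\Theta(n^a)$ for
rational $a$. Those results hold even on trees, while our gadgets contain cycles. The
intervals between consecutive powers of $\log n$, and between polylogarithmic and
polynomial complexities, are marked as unknown in~\cite{Peng}. Our subpolynomial bounds
hold for randomized algorithms too, so they populate these intervals.

\begin{table}[htb]
\small\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{Deterministic \volume} & \multicolumn{2}{c|}{Randomized \volume\ and \clocal}\\
\cline{2-5}
Complexity & Previous work & Here & Previous work & Here\\
\hline\hline
$\Theta(\log n)$ & open & yes & yes~\cite{RS,BGR} & yes\\
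$\Theta(\log^c n)$ & open & rational $c$ & integer $c$~\cite{Peng} & rational $c$\\
$2^{\Theta(\log^a n)}$ & open & rational $a$ & open & rational $a$\\
$\Theta(n^a)$ & open & rational $a$ & up to ${\rm polylog}(n)$~\cite{Peng} & ---\\
\hline
\end{tabular}
\caption{\small Existence of LCLs with a given probe complexity on bounded degree
graphs, for $c>1$ and $0<a<1$. The new entries are proved in
Corollary~\ref{coro:hierarchy}.}
\label{tab:main}
\end{table}

\paragraph{Comparison to previous techniques.}
Encoding a machine in the input of an LCL, with pointers to faults as a way out on
malformed inputs, is due to Balliu et al.~\cite{BHKLOS,BBOS}. Forcing a long walk by
means of a bit at its end is used in~\cite{RS}. Lying to an algorithm about $n$ is the
method of~\cite{CKP}, and hiding an instance among dummy vertices is taken
from~\cite{GHLMS}. Brandt, Grunau and Rozho\v{n}~\cite{BGR} run a deterministic
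algorithm on an infinite graph with random identifiers, as we do in
Section~\ref{sec:lookup}. Our gadget is a variant of the mesh of trees~\cite{Lei}. The
two problems mirror the injective and the retraction forms of the weak pigeonhole
principle~\cite{Jer}, and our reuse of identifiers resembles the pebble games of proof
complexity~\cite{AD}.

\section{Preliminaries}

\subsection{Notations}
Logarithms are to base two, and $[N]\triangleq\{1,\ldots,N\}$. Graphs are simple and
need not be connected. The set of vertices within distance $r$ of $v$ is $B_r(v)$. A
\emph{half-edge} is a vertex together with an incident edge. We rely on two published
theorems.

\begin{theorem}[\cite{Lov}]\label{thm:kneser}
Let $N\geq 2s$. If the $s$-element subsets of $[N]$ are colored with fewer than
$N-2s+2$ colors, then two disjoint subsets have the same color.
\end{theorem}

\begin{theorem}[\cite{EMR}]\label{thm:emr}
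In an $n$-vertex graph of maximum degree $D$ with identifiers in $[n]$, a proper
coloring with $O(D^2)$ colors can be computed by a deterministic stateless algorithm
with $O(D\log^* n+D^3)$ probes per query. The algorithm makes no far probes.
\end{theorem}

\subsection{The \volume\ and \clocal\ Models}

\paragraph{LCLs.}
An LCL $\Pi$ consists of a degree bound $\Delta\geq 2$, finite input and output
alphabets, a radius $r$, and a constraint. An input is \emph{any} graph of maximum degree
at most $\Delta$ with input labels on its vertices and half-edges. A solution gives each
vertex an output label so that the constraint holds at every vertex $v$. Whether it
holds at $v$ depends only on the subgraph induced by $B_r(v)$ and on the labels of these
vertices and their half-edges. We consider LCLs that have a solution on every input.
We write $b\triangleq\Delta^{r+1}$, which bounds $|B_r(v)|$, and
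$\kappa\triangleq(\Delta+1)b$. Hidden constants may depend on $\Pi$.

\paragraph{Probes.}
The vertices have distinct identifiers in $[N]$, and the edges at each vertex are
numbered by ports. The \emph{record} of a vertex lists its identifier, its degree, its
input label, and the input labels of its half-edges. An algorithm is given $n$, $N$, and
the record of the queried vertex. A probe specifies an identifier and a port. It
returns the record of that vertex and, if the port exists, the record of the neighbor
and the port that leads back. A vertex is \emph{seen} once its record is known. In the
\volume\ model only seen vertices may be probed. Thus a run with $T$ probes sees a
connected set of at most $T+1$ vertices. In the \clocal\ model $N=n$ and every identifier
may be probed.

\paragraph{Performance measures.}
Algorithms keep no state between queries, and the answers to all queries must form a
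solution. A randomized algorithm must achieve this with probability at least $2/3$; in
our lower bounds it may use shared randomness. Let $\vol_\Pi(n,N)$ be the least number
of probes per query with which a deterministic \volume-algorithm solves $\Pi$ on all
$n$-vertex inputs with identifiers in $[N]$. Let
\[
Q_\Pi(N)\triangleq\vol_\Pi(N,N).
\]

\subsection{Simulations Between Graph Sizes}

Let $A$ be a deterministic \volume-algorithm for fixed $n$ and $N$ that makes at most $T$
probes. We regard $A$ as a decision tree of depth $T$, which gives an arbitrary output on
impossible sequences of answers. Let $W$ be a finite or infinite graph of maximum degree
at most $\Delta$ that has ports and input labels, but no identifiers.

\begin{definition}
A \emph{naming} of $W$ is an injective map $\varphi$ from a set of vertices of $W$ to
$[N]$. It \emph{decides} a vertex $v$ if the run of $A$ on the query $v$, with the
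identifiers given by $\varphi$, sees only named vertices.
\end{definition}

Two operations preserve the outputs of decided vertices. We may \emph{restrict} a
naming to the vertices seen in the runs that we wish to keep. We may also \emph{extend}
it to decide another vertex, by running $A$ and giving an unused identifier to every
unnamed vertex that it sees. This takes at most $T+1$ unused identifiers.

The next lemma is the usual argument of lying about the size of the graph~\cite{CKP}.

\begin{lemma}\label{lem:lie}
Suppose that $A$ solves $\Pi$ for the parameters $n,N$ and that $\kappa(T+1)\leq n$. If a
naming of $W$ decides every vertex of $B_r(v)$, then the outputs satisfy the constraint
at $v$.
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices seen in these runs. Then $B_r(v)\subseteq U$ and
$|U|\leq b(T+1)$. Keep $U$, the edges incident to $U$, and their endpoints, with their
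input labels. This graph has at most $\kappa(T+1)\leq n$ vertices. Add isolated vertices
until there are $n$. Outside $U$, renumber the ports and assign distinct identifiers that
are not used on $U$. The result is a legal input, so $A$ is correct on it. Neither the
labeled ball around $v$ nor the runs on its vertices have changed.
\end{proof}

\begin{proposition}\label{prop:scale}
For all $N\geq n$,
\[
\min\{n/\kappa-1,\ Q_\Pi(N)\}\ \leq\ \vol_\Pi(n,N)\ \leq\ \min\{\Delta n,\ Q_\Pi(N)\}.
\]
\end{proposition}
\begin{proof}
With $\Delta n$ probes one can read the component of the query and output its
lexicographically first solution. An algorithm for $N$ vertices also works for $n$
vertices, since it cannot tell whether isolated vertices were added. This proves the upper
bound. If an algorithm for $n$ vertices makes at most $n/\kappa-1$ probes, then by
Lemma~\ref{lem:lie} it is correct on every $N$-vertex input. This proves the lower bound.
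\end{proof}

It therefore suffices to study $Q_\Pi$. This function is nondecreasing, because
$Q_\Pi(N)\leq\vol_\Pi(N,N')\leq Q_\Pi(N')$ for $N\leq N'$.

\begin{coro}\label{coro:robust}
If $\vol_\Pi(n,n^\alpha)=o(n)$ for every integer $\alpha\geq1$, then
$\vol_\Pi(n,n^\alpha)\leq n^{o(1)}$ for every such $\alpha$.
\end{coro}
\begin{proof}
For each $\alpha$, Proposition~\ref{prop:scale} gives $Q_\Pi(n^\alpha)\leq n$ for large
$n$, and so $Q_\Pi(N)\leq\lceil N^{1/\alpha}\rceil$ for large $N$. Hence
$Q_\Pi(N)\leq N^{o(1)}$. Now use $\vol_\Pi(n,N)\leq Q_\Pi(N)$.
\end{proof}

The following gap is known~\cite{CKP,EMR}. We include its proof in our notation.

\begin{proposition}\label{prop:gap}
Either $Q_\Pi(N)=O(\log^* N)$ or $Q_\Pi(N)=\Omega(\log N)$.
\end{proposition}
\begin{proof}
If the second alternative fails, then $Q_\Pi(N_0)/\log N_0$ tends to zero along an
infinite sequence of values $N_0$. Write $T=Q_\Pi(N_0)$ and $D=\Delta^{2(T+r)+1}$. Fix
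$N_0$ so that $\kappa(T+1)\leq N_0$ and so that Theorem~\ref{thm:emr} uses at most $N_0$
colors for degree $D$. Given an $N$-vertex input, apply that theorem to the graph that
joins vertices at distance at most $2(T+r)$. This costs $O(\log^* N)$ probes per color.
Run the algorithm for $N_0$ with the colors in place of identifiers. The colors on each
ball $B_{T+r}(v)$ form a naming that decides $B_r(v)$, so the output is correct by
Lemma~\ref{lem:lie}.
\end{proof}

\section{The \Rename\ Problem}

In this section we define a family of LCLs. Its parameter is a clock, which determines
how fast the widths grow.

\subsection{Clocks}

\begin{definition}
A \emph{clock} consists of a finite alphabet $\Gamma$, a symbol $\gamma_0\in\Gamma$, a
rule $\rho:(\Gamma\cup\{\#\})^3\to\Gamma$, and a map $\xi$ from $\Gamma$ to words of length
at most one over $\Gamma$. It generates words $C_1,C_2,\ldots$, where $C_1=\gamma_0$. If
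$C_t=c_1\cdots c_k$ and $c_0=c_{k+1}=\#$, then
\[
C_{t+1}=\rho(c_0,c_1,c_2)\cdots\rho(c_{k-1},c_k,c_{k+1})\,\xi(c_k).
\]
Let $\tau(k)\triangleq\min\{t:|C_t|=k\}$. The clock is \emph{admissible} if $\tau(k)$ is
always finite, $\tau(k+1)=O(\tau(k))$, and $\tau(k)=O(2^{(1-\delta)k})$ for some
$0<\delta<1$.
\end{definition}

Note that $\tau(k)\geq k$.

\begin{lemma}\label{lem:clocks}
Let $c>1$ and $0<a<1$ be rational. There are admissible clocks with $\tau(k)=k$, with
$\tau(k)=\Theta(k^c)$, with $\tau(k)=2^{\Theta(k^a)}$, and with $\tau(k)=\Theta(2^{ak})$.
\end{lemma}
\begin{proof}
For $\tau(k)=k$, append a symbol in every step. For the other cases, observe that a Turing
machine with a single, one-way infinite, initially blank tape is a clock. The word $C_t$
is the visited part of the tape, with the state attached to the scanned cell.

Let $e(k)$ be $\lceil k^{c-1}\rceil$, $2^{\lceil k^a\rceil}$, or $2^{\lceil ak\rceil}$,
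respectively. The machine keeps the number of visited cells in binary at the right end of
the visited part. On first entering cell $k$ it updates this number and computes $e(k)$ in
binary, working leftward from cell $k$. This takes ${\rm polylog}(k)$ steps in the first
case and ${\rm poly}(k)$ steps in the others, which is $O(e(k))$. It takes $O(k)$ space,
which fits in $k$ cells if the alphabet is large enough. The machine then counts down
from $e(k)$ to zero, at constant amortized cost per decrement. Finally, it erases its work
space and enters cell $k+1$. Hence $\tau(k+1)-\tau(k)=\Theta(e(k))$, and summing gives the
stated rates. The condition $\tau(k+1)=O(\tau(k))$ follows from $e(k)=O(e(k-1))$.
\end{proof}

Fix an admissible clock and its constant $\delta$. Let
\[
K\triangleq 2^{1+\lceil 2/\delta\rceil},\qquad \Sigma\triangleq\{0,\ldots,K-1\},\qquad
\Delta\triangleq K+4.
\]

\subsection{Inputs}

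\paragraph{Labels and pointers.}
Each vertex $v$ has a letter $x(v)\in\Sigma$, a clock symbol $\gamma(v)\in\Gamma$, and two
bits $d(v)$ and $\beta(v)$. Each half-edge has one of the labels
\[
\nxt,\ \prv,\ \fwd,\ \bck,\ \up,\ \mate,\ \down_0,\ldots,\down_{K-1}.
\]
For a label $p$, we write $p(v)=u$ if exactly one half-edge at $v$ has label $p$, and its
edge leads to $u$. Otherwise $p(v)$ is undefined. In addition, the relations $\nxt(v)=u$
and $\prv(u)=v$ count only if both hold, and the same applies to $\fwd$ and $\bck$. The
pointers $\up$, $\mate$ and $\down_i$ are called \emph{links}.

\paragraph{Rows and lists.}
A vertex is \emph{first} if $\prv$ is undefined at it, and \emph{last} if $\nxt$ is
undefined at it. A \emph{row} is a path along $\nxt$ from a first vertex to a last vertex.
Its vertices are its \emph{cells}, and their number is its \emph{width}. Distinct rows are
disjoint. For a row $R$ we write $x(R)$ for the word formed by its letters, and similarly
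for other labels. The \emph{depth} $\dep(R)$ is the number of leading ones in $d(R)$.

An \emph{origin} is a vertex $v_1$ that forms a row of width one, has
$\gamma(v_1)=\gamma_0$, and has $\bck(v_1)$ undefined. Its \emph{list} is the maximal path
$v_1,v_2,\ldots$ with $v_{t+1}=\fwd(v_t)$. Distinct lists are disjoint.

\paragraph{Faults.}
A vertex $v$ is \emph{faulty} if it violates one of the following conditions. A row
without faulty cells is \emph{clean}.
\begin{itemize}
\item[(I1)] For every link $p$: if $p(v)$ is defined, then $p(v)$ is first exactly when
$v$ is first, and last exactly when $v$ is last. If $v$ is not last, then $p(\nxt(v))$ and
$\nxt(p(v))$ are equal or are both undefined.
\item[(I2)] If $v$ is first, then $\up(v)$ is defined exactly when $d(v)=1$. For any $v$
with $\up(v)$ defined, $x(\up(v))=x(v)$ and $d(\up(v))=d(\nxt(v))$, where the latter is
read as $0$ if $v$ is last.
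\item[(I3)] Suppose that $u=\fwd(v)$ is defined. Then
$\gamma(u)=\rho(\gamma(\prv(v)),\gamma(v),\gamma(\nxt(v)))$, with $\#$ for a missing cell.
If $v$ is first, then so is $u$. If $v$ is not last, then $\nxt(u)$ and $\fwd(\nxt(v))$ are
defined and equal. If $v$ is last and $\xi(\gamma(v))$ is empty, then $u$ is last. If $v$ is
last and $\xi(\gamma(v))$ is a symbol, then $\nxt(u)$ is defined, is last, and carries this
symbol.
\end{itemize}

Applying these conditions from the first cell of a row to the last gives the following.

\begin{proposition}\label{prop:clean}
Let $R$ be a clean row with first cell $v$.
\begin{enumerate}
\item Each link $p$ is either undefined on all of $R$, or maps $R$ cell by cell onto a row
$p(R)$ of the same width.
\item The row $\up(R)$ exists if and only if $\dep(R)>0$. In this case $x(\up(R))=x(R)$ and
$\dep(\up(R))=\dep(R)-1$.
\item If $\gamma(R)=C_t$ and $\fwd(v)$ is defined, then $\fwd(v)$ is the first cell of a row
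$R'$ with $\gamma(R')=C_{t+1}$.
\end{enumerate}
\end{proposition}

\subsection{Outputs}

Each vertex $v$ outputs a \emph{mode}, two bits $y(v)$ and $w(v)$, and a value
$z(v)\in\{0,1,*,\bot\}$. The modes are \emph{off}, \emph{plain}, \emph{test} and
\emph{excused}. A vertex that is not off is \emph{on}. The word $y(R)$ is the short name of
$x(R)$, and the flag $w$ leads to a witness. A vertex $v$ is a \emph{witness} in two cases:
\begin{itemize}
\item $v$ is in test mode, $\mate(v)$ is defined, and either $\mate(v)$ is excused or
$y(\mate(v))\neq y(v)$;
\item $v$ is excused, and either $v$ is faulty or $\up(v)$ is defined and excused.
\end{itemize}

\begin{definition}
The problem \Rename\ has the following constraints at each vertex $v$.
\begin{itemize}
\item[\rm(C1)] If $\nxt(v)$ is defined, then it has the same mode as $v$.
\item[\rm(C2)] If the mode of $v$ is plain or test, then $p(v)$ is on for every link $p$
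defined at $v$, and $y(\up(v))=y(v)$ if $\up(v)$ is defined.
\item[\rm(C3)] If $v$ is plain and $\mate(v)$ is defined, then $x(\mate(v))=x(v)$.
\item[\rm(C4)] If $v$ is first and its mode is test or excused, then $w(v)=1$. If $w(v)=1$,
then $v$ is a witness, or $\nxt(v)$ is defined and $w(\nxt(v))=1$.
\item[\rm(C5)] If $v$ is an origin, then $z(v)\neq\bot$.
\item[\rm(C6)] If $z(v)\in\{0,1\}$, then $z(v)=z(\fwd(v))$ if $\fwd(v)$ is defined, and
$z(v)=\beta(v)$ otherwise. If $z(v)=*$, then $v$ is on, or $\fwd(v)$ is defined and
$z(\fwd(v))=*$.
\end{itemize}
\end{definition}

The alphabets are finite, and the constraints can be checked with radius $r=4$. Hence
\Rename\ is an LCL. By (C1), the cells of a row share a mode, which we call the mode of
the row. By (C4), a row whose mode is test or excused contains a witness.

\section{A \volume\ Algorithm for \Rename}\label{sec:upper}

In this section we describe a solution for an arbitrary input and show that it can be
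computed locally. Assume that $N\geq2$ and let $h\triangleq\lceil\log N\rceil$. For a vertex
$u$ with identifier $i$, let $\bin(u)$ be the $h$-bit representation of $i-1$.

\paragraph{Anchors and names.}
The \emph{anchor} $a(R)$ of a row $R$ is the vertex reached from its first cell by following
$\up$ exactly $\dep(R)$ times, if all these steps are defined. We say that $R$ is
\emph{anchored} if $a(R)$ exists and is the first cell of a row $R'$ with $x(R')=x(R)$. If
$R$ has width $h$ and $a(R)$ exists, we set
\[
y(R)\triangleq\bin(a(R)).
\]
All other vertices have $y=0$.

\paragraph{The remaining outputs.}
The mode and the value $z$ are given by Algorithms~\ref{alg:mode} and~\ref{alg:z}. Note that
every row of width $h$ is on. In a row whose mode is test or excused we designate one
witness: the first faulty cell if there is one, and the first witness otherwise. We set
$w=1$ on the cells up to and including the designated one. Everywhere else $w=0$.

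\begin{algorithm}[htb]
\caption{The mode of a vertex $v$.}\label{alg:mode}
\begin{algorithmic}[1]
\State If $v$ is not in a row of width at most $h$, \textbf{return} off. Otherwise let $R$ be its row.
\State If $R$ is not clean, \textbf{return} excused.
\State If the width of $R$ is less than $h$, \textbf{return} off.
\State If $R$ is not anchored, \textbf{return} excused.
\State If $\mate(R)$ exists and $x(\mate(R))\neq x(R)$, \textbf{return} test.\label{line:test}
\State \textbf{Return} plain.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[htb]
\caption{The value $z(v)$.}\label{alg:z}
\begin{algorithmic}[1]
\State Follow $\bck$ from $v$ for at most $\tau(h)-1$ steps. If no origin is met, \textbf{return} $\bot$.
\State Let $v_1,v_2,\ldots$ be the list of this origin, with $v=v_t$.
\State If the list has at most $\tau(h)$ vertices, \textbf{return} the bit $\beta$ of its final vertex.
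\State If $v$ is the first cell of a row $R$ with $\gamma(R)=C_t$, \textbf{return} $*$.
\State \textbf{Return} $\bot$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
These outputs are well defined and solve \Rename.
\end{lemma}
\begin{proof}
Constraints (C1) and (C3) are immediate from Algorithm~\ref{alg:mode}.

For (C2), let $R$ be plain or test. Then $R$ is clean, anchored, and of width $h$. By
Proposition~\ref{prop:clean}, every row $p(R)$ has width $h$, so it is on. If $\up(R)$
exists, then its depth is $\dep(R)-1$. It therefore has the same anchor as $R$, and the same
word $y$.

For (C4), we must show that every excused or test row $R$ has a witness. This is clear if
$R$ is not clean. Suppose that $R$ is clean and excused. Then it has width $h$ and is not
anchored. A row of depth zero is anchored, so $\up(R)$ exists. The row $\up(R)$ has the same
word $x$ as $R$, and the two anchors are equal or both undefined. Hence $\up(R)$ is a row of
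width $h$ that is not anchored. It is excused, so every cell of $R$ is a witness.

Now suppose that $R$ is in test mode, and let $R'=\mate(R)$. If $R'$ is excused, we are done.
Otherwise $R$ and $R'$ are both anchored rows of width $h$. Their anchors begin rows with the
different words $x(R)$ and $x(R')$, so they are different vertices. Since identifiers are
distinct, $y(R)\neq y(R')$. A position in which these words differ is a witness.

It remains to check (C5) and (C6). They hold on a list with at most $\tau(h)$ vertices,
because all its vertices output the final bit. On a longer list the origin outputs $*$, and
every vertex outputs $*$ or $\bot$. Let $z(v_t)=*$, so that $t\leq\tau(h)$ and $v_t$ begins
a row $R$ with $\gamma(R)=C_t$. If $t=\tau(h)$, then $R$ has width $h$ and is on. If
$t<\tau(h)$ and $R$ is not clean, then $R$ is excused, and hence on. In the remaining case
$z(v_{t+1})=*$ by Proposition~\ref{prop:clean}.
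\end{proof}

\begin{theorem}\label{thm:upper}
There is a deterministic \volume-algorithm for \Rename\ that makes
$O(\tau(\lceil\log N\rceil))$ probes per query.
\end{theorem}
\begin{proof}
To find the mode and the bit $y$ of a vertex, we walk at most $h$ steps in each direction
along its row, at most $h$ steps from the first cell to the anchor, and at most $h$ steps
along the row of the anchor. We read a ball of constant radius around each vertex on these
paths. This takes $O(h)$ probes. Note that the rows crossed on the way to the anchor are not
read.

The flag $w$ needs no further probes in a row that is not clean. In a clean row $R$, it is
determined by the modes and the words $y$ of $R$, $\up(R)$ and $\mate(R)$, which take $O(h)$
probes. Algorithm~\ref{alg:z} makes $O(\tau(h)+h)$ probes, since computing $C_t$ needs none.
The theorem follows because $h\leq\tau(h)$.
\end{proof}

\section{A \clocal\ Lower Bound for \Rename}

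In this section we construct the hard inputs. They directly give a lower bound that holds
even with far probes and randomness.

\paragraph{Trees.}
For $x\in\Sigma^k$, a \emph{tree of type $x$} has a row $(x,\sigma)$ of width $k$ for every
word $\sigma$ over $\Sigma$ of length at most $k$. The letters of this row spell $x$, and its
bits $d$ spell $1^{|\sigma|}0^{k-|\sigma|}$. Corresponding cells of $(x,\sigma i)$ and
$(x,\sigma)$ are joined by edges, labeled $\up$ at the former and $\down_i$ at the latter. The
row with $\sigma$ empty is the \emph{root}, and the rows with $|\sigma|=k$ are the
\emph{leaves}. All cells have $\gamma=\gamma_0$ and $\beta=0$.

To \emph{join} two trees of types $x\neq x'$, we connect corresponding cells of their leaves
$(x,x')$ and $(x',x)$ by edges labeled $\mate$ at both ends. The two roots are then called
\emph{adjacent}.

\paragraph{Gadgets.}
The \emph{finite gadget} $G_k$ has one tree of each type in $\Sigma^k$, and every two trees
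are joined. The \emph{infinite gadget} $U_k$ is its unfolding. In $U_k$, every tree of type
$x$ is joined to exactly one tree of each type $x'\neq x$, and the adjacency relation between
the roots is an infinite tree. Ports are always numbered according to a fixed order of the
half-edge labels. Hence any two roots of the same type in $U_k$ are related by an automorphism
that preserves ports and inputs. In both gadgets one can get from any row to any other by
following links.

\paragraph{Chains.}
Let $H\geq1$ and $L\triangleq\tau(H)$. A \emph{chain} of width $H$ with bit $\beta$ is built as
follows. For each $t\in[L]$ take a separate gadget of width $|C_t|$, finite or infinite. Choose
a root $R_t$ in it, and set $\gamma(R_t)=C_t$. For $t<L$, connect each cell of $R_t$ to the cell
in the same position of $R_{t+1}$, with labels $\fwd$ and $\bck$. Let $v_t$ be the first cell of
$R_t$, and set $\beta(v_L)=\beta$.

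A chain has maximum degree at most $\Delta$ and no faulty vertices. The vertex $v_1$ is an
origin with list $v_1,\ldots,v_L$, and its distance from $v_L$ is $L-1$.

\begin{lemma}\label{lem:row}
Let $R$ be a row of a chain. Suppose that outputs are given on all vertices within distance $r$
of $R$, and that the constraints hold at every cell of $R$. Then the cells of $R$ share a mode,
and the following hold.
\begin{enumerate}
\item If $R$ is excused, then $\up(R)$ exists and has an excused cell.
\item If $R$ is plain or test, then all rows linked to $R$ are on, and $y(\up(R))=y(R)$ if
$\up(R)$ exists.
\item If $R$ is plain or test, and $\mate(R)$ exists and has no excused cell, then
$y(R)\neq y(\mate(R))$.
\item If $R=R_t$ is off and $z(v_t)\neq\bot$, then $z(v_t)=z(v_{t+1})$ if $t<L$, and
$z(v_t)=\beta$ if $t=L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cells share a mode by (C1). Item~1 follows from (C4), as no vertex is faulty. Item~2 is
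(C2), and Item~4 follows from (C6). In Item~3 we have $x(R)\neq x(\mate(R))$, so by (C3) the mode
is test. The witness provided by (C4) is a position in which the two words $y$ differ.
\end{proof}

\begin{theorem}\label{thm:rand}
There is a constant $\varepsilon>0$ such that, for large $n$, every randomized
\clocal-algorithm for \Rename\ makes at least $\tau(\lfloor\varepsilon\log n\rfloor)-1$ probes.
\end{theorem}
\begin{proof}
Consider a solution on a chain of finite gadgets, and apply Lemma~\ref{lem:row}. By Item~1 and
induction on the depth, no row is excused. Suppose that a row of a gadget $G_k$ is on. By
Item~2, all its rows are on and $y$ is constant on each tree. By Item~3, the $K^k$ trees have
distinct words $y\in\{0,1\}^k$, which is impossible. So all rows are off, and $z(v_1)=\beta$ by
(C5) and Item~4.

The chain has at most $\tau(H)\cdot2HK^{2H}=2^{O(H)}$ vertices. For
$H=\lfloor\varepsilon\log n\rfloor$ with a small enough $\varepsilon$, this is at most $n^{1/3}$.
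Add isolated vertices until there are $n$, choose $\beta$ and the identifiers uniformly at
random, and query $v_1$.

Suppose that the algorithm makes $T\leq L-2$ probes, and note that $T\leq n^{1/3}$. A probe of an
unseen identifier reaches a uniformly random unseen vertex. So the probability that any such probe
hits the chain is at most $Tn^{1/3}/(n-2T-1)=o(1)$. If none does, then the algorithm does not see
$v_L$, and its run is the same for both values of $\beta$. It therefore errs with probability at
least $1/2-o(1)$.
\end{proof}

\section{A Tight \volume\ Lower Bound for \Rename}

Theorem~\ref{thm:rand} loses a constant factor in the width, and hence a polynomial factor when
$\tau$ is exponential. In this section we remove this loss for deterministic \volume-algorithms.

\subsection{Propagation Through Namings}\label{sec:prop}

Let $A$ be a deterministic \volume-algorithm that solves \Rename\ for $n=N$ with $T$ probes. We
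run $A$ on chains of width $H$, which may be infinite. Let $s\triangleq H(T+1)$. This bounds the
number of vertices seen in the runs on the cells of one row. Throughout this subsection we assume
that
\begin{equation}\label{eq:room}
3\kappa s\leq N .
\end{equation}
In particular, Lemma~\ref{lem:lie} applies.

\paragraph{Inspecting a row.}
A naming \emph{decides a row} if it decides all its cells. Suppose that a naming decides the rows
$R$ and $R'$, possibly equal, and let $R''$ be any row. Restrict the naming to the at most $2s$
vertices seen from $R$ and $R'$. Then extend it to decide the at most $bH$ vertices within distance
$r$ of $R''$. This uses at most $(2+b)s\leq N$ identifiers. We call this operation
\emph{inspecting $R''$ while keeping $R$ and $R'$}.

The outputs on $R$ and $R'$ do not change, and the new naming decides all rows linked to $R''$. By
Lemma~\ref{lem:lie} the constraints hold on $R''$, so Lemma~\ref{lem:row} applies to it. Since each
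inspection begins with a restriction, it can be repeated any number of times.

\begin{lemma}\label{lem:walk}
Let a naming decide two rows $R,R'$ of the same gadget.
\begin{enumerate}
\item[\rm(a)] The cells of $R$ share a mode, and it is not excused.
\item[\rm(b)] If $R$ is on, then $R'$ is on.
\item[\rm(c)] If $R$ is on and $R'$ is the root of its tree, then $y(R)=y(R')$.
\item[\rm(d)] If $R$ and $R'$ are adjacent roots that are on, then $y(R)\neq y(R')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each induction below is over all namings simultaneously.

(a) Use induction on $\dep(R)$. Inspect $R$ while keeping it. By Lemma~\ref{lem:row} its cells share
a mode. If $R$ were excused, then the new naming would decide $\up(R)$ with an excused cell, contrary
to the induction hypothesis.

(b) Use induction on the number of links needed to get from $R$ to $R'$. If $R\neq R'$, inspect $R$
while keeping $R$ and $R'$. By (a) and Item~2 of Lemma~\ref{lem:row}, the next row on a shortest route
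to $R'$ is on. Apply the induction hypothesis to this row, the row $R'$, and the new naming.

(c) Argue as in (b), with induction on $\dep(R)$. After the inspection, $\up(R)$ is on and has the same
word $y$ as $R$.

(d) Let $F$ and $F'=\mate(F)$ be the leaves that join the trees of $R$ and $R'$. Inspect $F$ while
keeping $R$ and $R'$. The new naming decides all four rows. By (a) and (b), the two leaves are on and
not excused. Item~3 of Lemma~\ref{lem:row} gives $y(F)\neq y(F')$, and (c) gives $y(F)=y(R)$ and
$y(F')=y(R')$.
\end{proof}

In an infinite gadget, being on does not depend on the naming at all.

\begin{lemma}\label{lem:all}
Suppose that some naming decides a row of an infinite gadget to be on. Then every naming that decides a
row of this gadget decides it to be on.
\end{lemma}
\begin{proof}
Let $\varphi$ decide $R$ to be on, and let $\psi$ decide $R'$. Restrict both namings to the vertices seen
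from these rows. Choose a row $R''$ of the gadget at distance more than $2T$ from both $R$ and $R'$. Since
$3s\leq N$, there is a naming $\chi$ that decides $R''$, names only the vertices seen from it, and avoids
the identifiers used by $\varphi$ and $\psi$. The domain of $\chi$ is disjoint from the other two domains.
Hence $\varphi\cup\chi$ and $\chi\cup\psi$ are namings. By Lemma~\ref{lem:walk}(b), the first shows that
$R''$ is on under $\chi$, and the second then shows that $R'$ is on under $\psi$.
\end{proof}

An algorithm that cannot reach the end of the list has to switch some gadget on.

\begin{lemma}\label{lem:some}
Fix the gadgets of a chain, and suppose that $T\leq L-2$. Then, for some value of $\beta$, some naming
decides some row $R_t$ to be on.
\end{lemma}
\begin{proof}
Take a naming that decides $v_1$, and let $\zeta=z(v_1)$. The run does not see $v_L$, so it is the same for
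both values of $\beta$. Choose $\beta\neq\zeta$. Inspecting $R_1$ while keeping it shows that
$\zeta\neq\bot$, by (C5).

Assume that no naming decides any $R_t$ to be on. Given a naming that decides $R_t$ with $z(v_t)=\zeta$,
inspect $R_t$ while keeping it, and use Item~4 of Lemma~\ref{lem:row}. If $t<L$, then the new naming decides
$R_{t+1}$, whose cells are within distance two of $R_t$, and $z(v_{t+1})=\zeta$. By induction we reach $t=L$,
where we get $\zeta=\beta$, a contradiction.
\end{proof}

\paragraph{Remote rows.}
A row of an infinite gadget in a chain is \emph{remote} if its distance from the row $R_t$ of that gadget
exceeds $T$. All but finitely many rows are remote. Runs that start in a remote row proceed exactly as in a
stand-alone copy of $U_k$. Thus all remote roots of the same type look the same to $A$.

\subsection{The Kneser Argument}

\begin{theorem}\label{thm:lower}
For large $N$, the problem \Rename\ satisfies $Q(N)\geq\tau(\lfloor\log N\rfloor-1)-1$.
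\end{theorem}
\begin{proof}
Let $H=\lfloor\log N\rfloor-1$, so that $2^H\leq N/2$. Suppose that $A$ makes $T\leq\tau(H)-2$ probes. By
admissibility, $s=O(N^{1-\delta}\log N)$, and so~\eqref{eq:room} holds. Build a chain of width $H$ that uses
$G_k$ when $2^k\leq N^{\delta/2}$ and $U_k$ otherwise. By Lemma~\ref{lem:some}, for a suitable $\beta$, some
naming decides some row $R$ to be on. Let $k\leq H$ be its width.

\medskip\noindent\emph{Case 1: the gadget of $R$ is finite.}
Restrict the naming to the vertices seen from $R$, and extend it to decide $2^k+1$ roots of the gadget. This is
possible because $(2^k+2)s=O(N^{1-\delta/2}\log N)$ is at most $N$. By Lemma~\ref{lem:walk}(b) and~(d), these
roots are on and have pairwise distinct words $y\in\{0,1\}^k$, a contradiction.

\medskip\noindent\emph{Case 2: the gadget of $R$ is infinite.}
Let $x\in\Sigma^k$, and let $S$ be an $s$-element subset of $[N]$. Take a remote root $P$ of type $x$. Run $A$ on
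its cells in order, and give each newly seen vertex the smallest unused element of $S$. This produces a naming
$\varphi_{P,S}$ that decides $P$. Let $c(x,S)$ be the resulting word $y(P)$. Let $D(x,S)$ be the set of words
$x'\in\Sigma^k$ such that the leaf $(x,x')$ in the tree of $P$ has a named cell. Neither depends on the choice of
$P$, and $|D(x,S)|\leq s$.

Color the set $S$ by a word $c(S)$ that occurs most often among the words $c(x,S)$, and let
$X_S\triangleq\{x:c(x,S)=c(S)\}$. Since $2^k>N^{\delta/2}$,
\[
|X_S|\ \geq\ (K/2)^k\ \geq\ (2^k)^{2/\delta}\ >\ N .
\]
The number of colors is at most $2^k\leq N/2<N-2s+2$. By Theorem~\ref{thm:kneser}, there are disjoint sets $S$
and $S'$ with $c(S)=c(S')$.

Choose $x\in X_S$ and $x'\in X_{S'}$ uniformly and independently. The probability that $x=x'$, or
$x'\in D(x,S)$, or $x\in D(x',S')$ is at most $(2s+1)/N<1$. Fix a pair for which none of these events occurs. The
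gadget contains infinitely many disjoint pairs of adjacent roots of types $x$ and $x'$. Take such a pair $P,P'$ in
which both roots are remote.

The edges between the leaves $(x,x')$ and $(x',x)$ of these two trees separate $P$ from $P'$. The runs from $P$ see
connected sets that avoid the leaf $(x,x')$, so they stay on the side of $P$. Likewise, the runs from $P'$ stay on
the side of $P'$. Thus $\varphi_{P,S}$ and $\varphi_{P',S'}$ have disjoint domains and disjoint images, and their
union is a naming. It decides $P$ and $P'$, both are on by Lemma~\ref{lem:all}, and
\[
y(P)=c(S)=c(S')=y(P').
\]
This contradicts Lemma~\ref{lem:walk}(d).
\end{proof}

\subsection{The Hierarchy}

\begin{theorem}\label{thm:main}
For every admissible clock, the LCL \Rename\ satisfies
\[
\vol(n,N)=\Theta\big(\min\{n,\ \tau(\lceil\log N\rceil)\}\big)
\]
for all sufficiently large $n$ and all $N\geq n$.
\end{theorem}
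\begin{proof}
The arguments of $\tau$ in Theorems~\ref{thm:upper} and~\ref{thm:lower} differ by at most two. Since
$\tau(k+1)=O(\tau(k))$, we get $Q(N)=\Theta(\tau(\lceil\log N\rceil))$. Apply Proposition~\ref{prop:scale}.
\end{proof}

\begin{coro}\label{coro:hierarchy}
Let $c\geq1$ and $0<a<1$ be rational.
\begin{enumerate}
\item There are LCLs of complexity $\Theta(\log^c n)$ and of complexity $2^{\Theta(\log^a n)}$. Each has this
complexity in the \volume\ model for every fixed $\alpha\geq1$ and in the \clocal\ model, for both deterministic and
randomized algorithms.
\item For every rational $\alpha\geq1$, there is an LCL whose deterministic \volume\ complexity with
$N=\lfloor n^\alpha\rfloor$ is $\Theta(n^a)$.
\end{enumerate}
\end{coro}
\begin{proof}
Use the clocks of Lemma~\ref{lem:clocks}. For Item~1, the upper bound of Theorem~\ref{thm:upper} holds in the weakest
of these models, and the lower bound of Theorem~\ref{thm:rand} holds in the strongest. For Item~2, apply
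Theorem~\ref{thm:main} with $\tau(k)=\Theta(2^{(a/\alpha)k})$.
\end{proof}

\begin{coro}\label{coro:range}
Let $N=N(n)\geq n$. If $\log N=\Omega(n)$, then every LCL has deterministic \volume\ complexity $O(\log^* N)$ or
$\Theta(n)$. If $\log N=o(n)$, then some LCL has complexity $\Theta(\log N)$, which is $\omega(\log^* N)$ and $o(n)$.
\end{coro}
\begin{proof}
The first statement (cf.~\cite{BGR}) follows from Propositions~\ref{prop:scale} and~\ref{prop:gap}. The second is
Theorem~\ref{thm:main} with $\tau(k)=k$.
\end{proof}

\section{A Separation Between Deterministic \clocal\ and \volume}\label{sec:lookup}

In this section we modify \Rename\ so that the solution must also invert the renaming. We use the clock with
$\tau(k)=k$, and set $K=8$.

\paragraph{The \Lookup\ problem.}
The inputs are as before. Each vertex outputs an additional letter $\hat x(v)\in\Sigma$. The intention is that a tree
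whose type is a binary word uses $\hat x$ to report the word that has this name. There are three changes in the
constraints.
\begin{itemize}
\item Constraint (C2) also requires $\hat x(\up(v))=\hat x(v)$ if $\up(v)$ is defined.
\item Constraint (C3) now requires $\hat x(\mate(v))=x(v)$ instead of $x(\mate(v))=x(v)$.
\item A vertex $v$ in test mode is a witness if $\mate(v)$ is defined, and either $\mate(v)$ is excused or
$x(\mate(v))\neq y(v)$.
\end{itemize}

\paragraph{Effect on the lemmas.}
Items 1, 2 and 4 of Lemma~\ref{lem:row} remain valid, and Item~2 also holds for $\hat x$. The conclusion of Item~3
becomes: if $y(R)=x(\mate(R))$, then $\hat x(\mate(R))=x(R)$. Indeed, such a row cannot be in test mode, as it would
have no witness, and so the new (C3) applies.

In Section~\ref{sec:prop}, Item~3 is used only for Lemma~\ref{lem:walk}(d). All other statements there hold for
\Lookup\ with the same proofs, and Lemma~\ref{lem:walk}(c) also holds for $\hat x$. The proof of (d) now gives the
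following statement.
\begin{itemize}
\item[(d$'$)] If a naming decides adjacent roots $P,P'$ to be on, and $y(P)=x(P')$, then $\hat x(P')=x(P)$.
\end{itemize}

\begin{theorem}\label{thm:lookup}
The deterministic \clocal\ complexity of \Lookup\ is $\Theta(\log n)$. Its deterministic \volume\ complexity is
$\Omega(\min\{n,N^{1/4}\})$. In particular, the latter is $\Omega(n^{1/4})$ for $N=n$ and $\Theta(n)$ for $N\geq n^4$.
\end{theorem}
\begin{proof}
\emph{The \clocal\ upper bound.}
We modify the algorithm of Section~\ref{sec:upper}. The inequality in Line~\ref{line:test} of
Algorithm~\ref{alg:mode} is replaced by $x(\mate(R))\neq y(R)$. Let $R$ be a row of width $h$. If $x(R)=\bin(u)$ for a
vertex $u$ that is the first cell of a row $R'$ of width $h$, then we set $\hat x(R)=x(R')$. All other vertices have
$\hat x=0$. Computing $\hat x$ takes one far probe, to $u$, and $O(h)$ further probes.

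Among rows of width $h$, the word $\hat x(R)$ depends only on $x(R)$. So the new part of (C2) holds by
Proposition~\ref{prop:clean}. A row in test mode has a witness by the new Line~\ref{line:test}. If $R$ is plain and has
a mate, then $x(\mate(R))=y(R)=\bin(a(R))$. Since $R$ is anchored, $\hat x(\mate(R))=x(R)$, which is the new (C3). The
rest of the proofs of Lemma~\ref{lem:correct} and Theorem~\ref{thm:upper} is unchanged.

\medskip\noindent\emph{The \clocal\ lower bound.}
Suppose that a solution on a chain of finite gadgets has a gadget $G_k$ that is on. As before, no row is excused, and $y$
and $\hat x$ are constant on each tree. If the tree of a non-binary type $x$ has the name $y$, then by the new Item~3 the
tree of type $y$ has $\hat x=x$. So the $8^k-2^k$ non-binary types have distinct names in $\{0,1\}^k$, which is
impossible. The proof of Theorem~\ref{thm:rand} now gives the bound $\Omega(\log n)$.

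\medskip\noindent\emph{The \volume\ lower bound.}
By Proposition~\ref{prop:scale}, it suffices to show that $Q(N)>N^{1/4}/2-2$ for large $N$. Suppose that $A$ makes
$T\leq N^{1/4}/2-2$ probes. Let $H=L=T+2$. Then $s\leq H^2\leq\sqrt N/4$, and~\eqref{eq:room} holds. Take the chain in
which all gadgets are infinite. By Lemmas~\ref{lem:some} and~\ref{lem:all}, for a suitable $\beta$, it has a gadget $U_k$
whose rows are on under every naming that decides them.

Give every vertex an independent uniformly random value in $[N]$. For $y\in\{0,1\}^k$ and $x\in\Sigma^k$, take a remote
root $P'$ of type $y$. Let $\pi(y,x)$ be the probability that the random values restrict to a naming that decides $P'$ with
$\hat x(P')=x$. This probability does not depend on the choice of $P'$. For a fixed $P'$ these events are disjoint, because
$A$ is deterministic. Hence
\begin{equation}\label{eq:sum}
\sum_{y\in\{0,1\}^k}\ \sum_{x\in\Sigma^k}\pi(y,x)\ \leq\ 2^k .
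\end{equation}

Now fix a non-binary type $x$, and a root $P$ of type $x$ all of whose adjacent roots are remote. Run $A$ on the cells of
$P$, and then on the cells of the adjacent root $P'$ of type $y(P)$. This root exists because $y(P)\neq x$. Reveal the value
of each vertex when it is first seen, and abort if a value repeats. At most $2s$ vertices are seen, so the probability of
aborting is at most $2s^2/N<1/2$. If we do not abort, then we obtain a naming that decides $P$ and $P'$, and
$\hat x(P')=x$ by~(d$'$). A union bound over the possible types of $P'$ gives $\sum_y\pi(y,x)\geq1/2$.

Summing over the non-binary types and using~\eqref{eq:sum}, we get $(8^k-2^k)/2\leq2^k$. This is false for every $k\geq1$,
and the theorem follows.
\end{proof}

\section{Discussion}

The deterministic \volume\ complexity of an LCL is determined by the size of the identifier range, up to truncation at $n$.
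As a function of this size, it has a gap between $\log^* N$ and $\log N$, and a dense hierarchy begins exactly where the gap
ends. The algorithms in this hierarchy use identifiers for more than breaking symmetry. They use the fact that an identifier
is a short description of a vertex, and orientations of small reachability let them fetch this description cheaply. Far probes
make the description invertible, and this can save an exponential number of probes.

Three questions remain open here. Our gadgets compare long words position by position, which creates many short cycles, and we
do not know whether intermediate deterministic complexities occur on trees. For exponential clocks,
Theorems~\ref{thm:upper} and~\ref{thm:rand} show that the \clocal\ complexity of \Rename\ is polynomial and sublinear, but they
do not determine the exponent. Finally, we do not know whether \Lookup\ needs a linear number of connected probes already when
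$N=n$.

\end{document}
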